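\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Synchronization of dynamical hypernetworks: \\ size-independent dimensionality reduction through the numerical rank of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simultaneous block-diagonalization (SBD) splits the stability problem of a synchronized hypernetwork into smaller problems, but a single link can prevent any splitting. We present a reduction that needs no common invariant subspace. Let $r$ be the number of singular values larger than $\eps^2$ of the commutators between the layers. We prove that, up to an error of order $\eps$, the stability margin is determined by one-node master stability equations and one core of dimension $O(r\eps^{-d})$. Here $d$ is the number of layers, counted twice if they are directed. The node dynamics and the delays are arbitrary, and no constant depends on the number of nodes. For two undirected layers we prove that an SBD with error $O(\eps)$ always exists in which one block has dimension $O(r/\eps^2)$ and all the others have dimension $1$. This dimension is optimal. As examples, we obtain size-independent reductions for all dense hypernetworks and for graded rings with defects.
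\end{abstract}
\maketitle

\section{Introduction}

Networks whose nodes interact through several types of connections arise in neuroscience, ecology and engineering, and their dynamics is now widely studied \cite{Review}. With one type of connection, stability of the synchronous state is decided by a master stability function evaluated at the Laplacian eigenvalues \cite{PC}. This extends to hypernetworks whose layers commute \cite{HYP} or can be triangularized together \cite{Berner}. Recent extensions to heterogeneous networks are still exact only under a condition of this kind \cite{Barioni}.

Irving and Sorrentino \cite{IS} treated noncommuting layers by simultaneous block-diagonalization (SBD). Each common block of the Laplacians gives an independent stability problem, and for two cliques joined by a second layer the blocks have dimension at most $2$ at any size. The method has since been made faster and extended to cluster states and higher-order interactions \cite{ZM,ZLM}, and it has been refined to block-triangular forms for directed networks \cite{Brady}. All these reductions require a common invariant subspace. For random networks, numerical tests usually find none beyond the trivial one \cite{Panahi}; see also the discussion in \cite{Comment}.

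Two approximate routes are known. Mean-field and dominant-mode approximations have been tested numerically \cite{dG,Duplex}. The error-controlled SBD \cite{MM}, proposed for this problem in \cite{IS}, discards off-diagonal terms of order $\eps$, but it does not say how small the blocks can be made.

The closest rigorous results concern almost commuting matrices. Lin \cite{Lin} showed that two Hermitian matrices with a small commutator are close to a commuting pair. Kachkovskiy and Safarov \cite{KS} found the optimal rate, improving on Hastings \cite{Hastings}. These theorems need the commutator to be small in norm, which one link can spoil. Compact commutators \cite{BD,KS} and commutators of small relative rank \cite{EG} have also been studied. To our knowledge, none of these works bounds the dimension of the block that has to be split off.

In this paper we show that the commutators only need to be small outside a subspace, and that the dimension of this subspace controls the reduction. Result 1 reduces the stability problem of an arbitrary hypernetwork. Result 2 gives an error-controlled SBD for two undirected layers; its case $r=0$ is the matrix theorem of \cite{KS}, which we use in the derivation. Result 3 shows that the block dimension in Result 2 cannot be improved.

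\section{Model}

We study the equations of Ref.~\cite{IS},
\begin{equation}
\dot x_i(t)=F(x_i(t))+\sum_{k=1}^M\sum_{j=1}^N L^{(k)}_{ij}H_k(x_j(t-\tau_k)),\qquad i=1,\dots,N,
\end{equation}
with $x_i\in\mathbb R^m$ and $\tau_k\ge0$. Each real matrix $L^{(k)}$ has constant row sums, which are zero for a Laplacian. Along a synchronous solution $x_s(t)$ we put $J_0(t)=DF(x_s(t))$ and $J_k(t)=DH_k(x_s(t-\tau_k))$. We assume only that these matrices are measurable and bounded, and we set $h=\sum_{k=1}^M\sup_t\|J_k(t)\|$.

Let $n=N-1$, let the columns of $O$ be an orthonormal basis of the vectors orthogonal to $[1,\dots,1]^T$, and let $L_k=O^TL^{(k)}O$. We absorb scale factors into the $H_k$ so that $\|L_k\|\le1$. For any tuple $B=(B_1,\dots,B_M)$ of square complex matrices of equal size, define
\begin{equation}\label{op}
(\D_Bu)(t)=\dot u(t)-[I\otimes J_0(t)]u(t)-\sum_{k=1}^M[B_k\otimes J_k(t)]u(t-\tau_k).
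\end{equation}
Transverse perturbations obey $\D_Lu=0$, with $L=(L_1,\dots,L_M)$. A tuple of scalars $\lambda\in\C^M$ gives the one-node master stability equation $\D_\lambda u=0$.

We measure stability by the \emph{margin}
\begin{equation}\label{margin}
\mu(B)=\inf_{T>0}\ \inf_{u}\ \frac{\|\D_Bu\|_T}{\|u\|_T}.
\end{equation}
Here $\|\cdot\|_T$ is the norm of $L^2(0,T)$, and $u$ ranges over the locally $H^1$ functions that vanish for $t\le0$. The margin is the inverse of the gain from forcing to response, as in robust control \cite{HIP}. The margin of a direct sum is the smallest margin of its blocks.

By Perron's classical criterion, $\mu(B)>0$ if and only if $\D_Bu=0$ is uniformly exponentially stable. Stability bounds the gain, by variation of constants. Conversely, multiply a solution by a cutoff at its initial time and by $e^{\gamma t}$. The weight changes $\D_B$ by $O(\gamma)$, which is less than $\mu(B)$ for small $\gamma>0$. The weighted solution and its derivative are then bounded in $L^2$ by the initial data.

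The Lyapunov criterion of \cite{IS} can be put in the same form. Take no delays and a trajectory typical of an ergodic measure. The largest exponent is negative if and only if $\mu>0$ after $J_0$ is replaced by $J_0-\gamma(t)I$, for some bounded $\gamma$ with negative time average. The ``if'' part is immediate. For the other part, on consecutive windows of length $T$ let $\gamma$ be $T^{-1}$ times the logarithm of the norm of the propagator, plus a small positive constant. By the subadditive ergodic theorem, its average is negative for a suitable $T$. Everything below applies to such weighted equations.

We write $V$ for $V\otimes I_m$. If $\|B_kV-VL_k\|\le\delta$ for all $k$, then (\ref{op}) gives
\begin{equation}\label{compare}
\|\D_BVu-V\D_Lu\|_T\le h\delta\|u\|_T .
\end{equation}
When $V$ is an isometry, this implies $\mu(L)\ge\mu(B)-h\delta$. The same holds for any two tuples.

We need one more kind of subsystem. For a subspace $K\subset\C^n$, let $\mu_K$ be the infimum (\ref{margin}) for $\D_L$, restricted to $u(t)\in K\otimes\C^m$. Let the columns of $V$ be an orthonormal basis of $K$, and put $B_k=V^*L_kV$ and $R_k=L_kV-VB_k$. For $u=Vy$,
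\begin{equation}\label{core}
\|\D_Lu\|_T^2=\|\D_By\|_T^2+\Big\|\sum_k[R_k\otimes J_k]\,y(\cdot-\tau_k)\Big\|_T^2 .
\end{equation}
So $\mu_K$ is given by a linear-quadratic problem in $m\dim K$ variables. It involves only the matrices $B_k$ and $R_k^*R_l$, all of size $\dim K$. We call it a \emph{core}. The blocks of \cite{IS} are the case $R_k=0$. Keeping the leakage term is the device by which rectangular truncations avoid spurious eigenvalues \cite{DP}.

Finally, we define the numerical rank. For undirected layers let $d=M$ and $X_k=L_k$. For directed layers let $d=2M$ and write $L_k=X_k+iX_{M+k}$ with Hermitian $X_j$. In both cases $\|X_j\|\le1$. We set
\begin{equation}
r(\delta)=\sum_{i<j}\#\{\text{singular values of }[X_i,X_j]\text{ larger than }\delta\}.
\end{equation}
Below, $C$ denotes constants that depend only on $d$ and may change from line to line. A minimum over an empty set is $+\infty$.

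\medskip
\noindent\textbf{Result 1.} \emph{Let $0<\eps\le1$ and $r=r(\eps^2)$. There are a subspace $K\subset\C^n$ and a set $\Sigma\subset\C^M$, which depend only on $L$ and $\eps$, with}
\begin{equation}
\dim K\le Cr\eps^{-d},\qquad |\Sigma|\le C\eps^{-d},
\end{equation}
\emph{such that for every $m$, all delays and all bounded $J_0,\dots,J_M$,}
\begin{equation}\label{main}
|\mu(L)-\mu_\eps|\le Ch\eps,\qquad\text{where}\quad \mu_\eps=\min\Big\{\mu_K,\ \min_{\lambda\in\Sigma}\mu(\lambda)\Big\}.
\end{equation}

With the constant of (\ref{main}), it follows that the synchronous solution is uniformly exponentially stable in the transverse directions \emph{if and only if} $\mu_\eps>Ch\eps$ for some $\eps$. When it is stable, every $\eps\le1$ with $2Ch\eps<\mu(L)$ passes this test. The dimension needed to certify stability is therefore bounded in terms of the margin and the commutators, with no reference to $N$.

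\subsection{Three estimates}

In the derivations of Results 1 and 2 we divide the $X_j$ by $\eps$ and put $R=1/\eps$. Then $\|X_j\|\le R$, and the goal is an error of order $1$. Truncating the spectral decompositions of the commutators gives
\begin{equation}\label{split}
[X_i,X_j]=\Theta_{ij}+\Xi_{ij},\qquad\|\Theta_{ij}\|\le1 .
\end{equation}
All the $\Xi_{ij}$ have their range in one subspace $U$ with $\dim U\le r$, and they vanish on $U^\perp$.

(i) \emph{Smooth functions.} Let $A,A'$ be Hermitian. Duhamel's formula gives $\|e^{isA}V-Ve^{isA'}\|\le|s|\,\|AV-VA'\|$. By Fourier inversion, for smooth compactly supported $f$,
\begin{equation}\label{lip}
\|f(A)V-Vf(A')\|\le C_f\|AV-VA'\| .
\end{equation}
This holds in every unitarily invariant norm.

(ii) \emph{Averaging,} as in \cite{Hastings}. Let $\varphi(s)$ be the probability density proportional to $s^{-4}\sin^4(s/4)$. It has a finite first moment and an integrable derivative, and its Fourier transform vanishes outside $(-1,1)$. For commuting Hermitian $\hat X_1,\dots,\hat X_d$ and $w\ge1$, put
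\[
\E_w(G)=\int e^{is\cdot\hat X/w}\,G\,e^{-is\cdot\hat X/w}\prod_j\varphi(s_j)\,ds .
\]
This map preserves positivity, fixes the identity and does not increase norms. Duhamel's formula and integration by parts give, in every unitarily invariant norm,
\begin{equation}\label{avg}
\|G-\E_w(G)\|\le\frac Cw\sum_j\|[G,\hat X_j]\|,\qquad\|[\hat X_j,\E_w(G)]\|\le Cw\|G\| .
\end{equation}
Suppose the $\hat X_j$ have integer eigenvalues. We call their joint eigenspaces \emph{cells}, and write $\diag G$ for the part of $G$ that is block-diagonal in the cells. Then $\E_w(G)$ has the same diagonal blocks as $G$, and it couples each cell to at most $(2w+1)^d$ cells. An off-diagonal block of a positive matrix satisfies $2|\langle v_a,Gv_b\rangle|\le\langle v_a,Gv_a\rangle+\langle v_b,Gv_b\rangle$. Hence
\begin{equation}\label{band}
\E_w(G)\le(2w+1)^d\diag G\qquad\text{for }G\ge0 .
\end{equation}

(iii) \emph{Rational windows.} Let $\psi(x)=(1+x^2/36)^{-1}$, and let $X,Y$ be two of the $X_j$. For integers $a$ put $\psi_a=\psi(X-a)$ and $\xi_a=(X-a)\psi_a$. We call a finite family $(G_a)$ \emph{bounded} if $\sum G_a^*G_a$ and $\sum G_aG_a^*$ have norm at most $C$. The families $(\psi_a)$ and $(\xi_a)$ are bounded. The formula for the commutator with an inverse gives
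\begin{equation}\label{window}
[Y,\psi_a]=\tfrac1{36}\big(\xi_a[X,Y]\psi_a+\psi_a[X,Y]\xi_a\big).
\end{equation}
Insert (\ref{split}). The terms with $\Theta$ form a bounded family. The terms with $\Xi$ may be large, but they have range in $U_a=\psi_aU+\xi_aU$ and vanish on $U_a^\perp$, and $\dim U_a\le2r$. So $2r$ linear conditions per window remove the large part exactly.

\subsection{Reduction of an arbitrary hypernetwork}

We now derive Result 1. The idea is to measure the $X_j$ jointly with unit resolution, as in \cite{Hastings}, and to discard in each cell the few directions where the commutators are large. What is discarded becomes the core.

\emph{Step 1: a map to commuting matrices.} Let $a=(a_1,\dots,a_d)$ range over the integer points of $[-R,R]^d$. Let $\HH=\bigoplus_a\C^n$, and let $\hat X_j$ multiply the summand $a$ by $a_j$. Write $\psi^{(j)}=\psi(X_j-a_j)$ and $\xi^{(j)}=(X_j-a_j)\psi^{(j)}$. Define $W:\C^n\to\HH$ by its components
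\[
W_a=\psi^{(d)}\cdots\psi^{(1)} .
\]
Every point of $[-R,R]$ is within distance $1$ of an integer in that interval. Summing over $a_d,\dots,a_1$ in turn therefore gives $2^{-d}\le W^*W\le C$. Moreover,
\begin{equation}
a_iW_a-W_aX_i=-\psi^{(d)}\cdots\xi^{(i)}\cdots\psi^{(1)}+\sum_{j<i}\psi^{(d)}\cdots[X_i,\psi^{(j)}]\cdots\psi^{(1)},
\end{equation}
where the displayed factor replaces $\psi^{(i)}$ or $\psi^{(j)}$.

By (iii), the terms containing $\Xi$ have range in
\[
\mathcal Z_a=\sum_{j}\psi^{(d)}\cdots\psi^{(j+1)}\big(\psi^{(j)}U+\xi^{(j)}U\big),\qquad\dim\mathcal Z_a\le2dr .
\]
The other terms are products of bounded families, so they define maps $\C^n\to\HH$ of norm at most $C$. Let $\Pi$ be the projection onto $\bigoplus_a\mathcal Z_a^\perp$. It commutes with the $\hat X_j$. Hence $S=\Pi W$ satisfies
\begin{equation}\label{S}
\|\hat X_iS-SX_i\|\le C,\qquad\operatorname{rank}(I-\Pi)\le D_0:=2dr(2R+1)^d .
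\end{equation}

\emph{Step 2: removal of weak cells.} Call a cell weak if its component of $S$ has norm $\|S_a\|<\theta$. Let $S''$ consist of the weak components and $S'$ of the others. Both satisfy the norm bound in (\ref{S}). The matrix $G=S''S''^*$ is positive, has $\|[G,\hat X_i]\|\le C$, and has diagonal blocks of norm at most $\theta^2$. By (\ref{avg}) and (\ref{band}),
\[
\|S''\|^2=\|G\|\le C/w+(2w+1)^d\theta^2 .
\]
We choose $w$ and then $\theta$, depending only on $d$, so that this is at most $s_0=2^{-d-1}$.

Put $g=S'^*S'=W^*W-W^*(I-\Pi)W-S''^*S''$. On the kernel of $(I-\Pi)W$ we have $\langle v,gv\rangle\ge s_0\|v\|^2$. So $g$ has at most $D_0$ eigenvalues below $s_0$. We let $K$ be the span of their eigenvectors. We let $\Sigma$ consist of the points given by the cells that are not weak: $\lambda_k=\eps a_k$ in the undirected case, and $\lambda_k=\eps(a_k+ia_{M+k})$ in the directed case. The bounds on $\dim K$ and $|\Sigma|$ follow.

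\emph{Step 3: the lower bound on $\mu(L)$.} Fix a smooth function $\vartheta$ that vanishes near $0$ and equals $\pi/2$ on $[s_0,\infty)$. Put $\alpha(s)=s^{-1/2}\sin\vartheta(s)$ and $\beta(s)=\cos\vartheta(s)$, and define
\[
V_1=S'\alpha(g),\qquad V_2=\beta(g).
\]
Then $V_1^*V_1+V_2^*V_2=I$, and the range of $V_2$ lies in $K$.

By (\ref{S}), $\|[g,X_i]\|\le C$. Since $\|g\|\le C$, estimate (\ref{lip}) applies to $\alpha$ and $\beta$. In the original units we obtain
\[
\|\hat L_kV_1-V_1L_k\|\le C\eps,\qquad\|[L_k,V_2]\|\le C\eps,
\]
where $\hat L$ is a direct sum of copies of the scalar tuples in $\Sigma$. We now apply (\ref{compare}) to both maps, in the manner of the IMS localization formula \cite{CFKS}:
\begin{align*}
\|\D_Lu\|_T&=\big(\|V_1\D_Lu\|_T^2+\|V_2\D_Lu\|_T^2\big)^{1/2}\\
&\ge\big(\|\D_{\hat L}V_1u\|_T^2+\|\D_LV_2u\|_T^2\big)^{1/2}-Ch\eps\|u\|_T\ \ge\ (\mu_\eps-Ch\eps)\|u\|_T .
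\end{align*}
Thus $\mu(L)\ge\mu_\eps-Ch\eps$.

\emph{Step 4: the upper bound on $\mu(L)$.} By definition $\mu(L)\le\mu_K$. Let $\lambda\in\Sigma$ come from the cell $a$. There is a unit vector $e$ in this cell such that $v=S^*e$ has $\|v\|\ge\theta$. The adjoint of (\ref{S}) gives $\|(X_i-a_i)v\|\le C$. So $v/\|v\|$ is an approximate joint eigenvector, in the sense of \cite{CLV}, with $\|(L_k-\lambda_k)v\|\le C\eps\|v\|$. Viewing it as an isometry $\C\to\C^n$ in (\ref{compare}), we get $\mu(\lambda)\ge\mu(L)-Ch\eps$. This completes the derivation of Result 1.

\subsection{The particular case of two undirected layers}

In Result 1 the core overlaps with the one-node subsystems, and it keeps a leakage term. For two undirected layers, the main case of \cite{IS}, both features can be removed.

\medskip
\noindent\textbf{Result 2.} \emph{Let $L_1,L_2$ be Hermitian with norm at most $1$, let $0<\eps\le1$, and let $r=r(\eps^2)$. There is a unitary matrix $P$ such that}
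\begin{equation}\label{sbd}
P^*L_kP=B_k\oplus\Lambda_k+E_k,\qquad\|E_k\|\le C\eps,\qquad k=1,2,
\end{equation}
\emph{where the $\Lambda_k$ are real diagonal and the $B_k$ are Hermitian of dimension at most $Cr/\eps^2$. The constant $C$ is absolute.}

\medskip
By (\ref{compare}), $\mu(L)$ then differs by at most $Ch\eps$ from the smallest margin of the blocks in (\ref{sbd}). All these blocks are ordinary subsystems of the form used in \cite{IS}.

We use the following theorem \cite{KS}. For any two Hermitian matrices $A,Y$ there are commuting Hermitian $A',Y'$ with
\begin{equation}\label{KS}
\|A-A'\|+\|Y-Y'\|\le C\|[A,Y]\|^{1/2}.
\end{equation}
This settles $r=0$, so let $r\ge1$. We write $X,Y$ for the rescaled pair. As in \cite{Davidson,Hastings,Herrera}, we cut the spectrum of $X$ into strips by projections that almost commute with $Y$. Here the cuts must also tolerate the large term $\Xi$.

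\emph{Step 1: a norm that absorbs the defect.} Put $\ell=r\lceil R\rceil$, and let $\|G\|_*$ be the mean of the $\ell$ largest singular values of $G$, padded with zeros if necessary. This is a unitarily invariant norm, with
\[
\|G\|_*\le\|G\|,\qquad\|G\|_*\le\|G\|\operatorname{rank}(G)/\ell .
\]
Also, $\|Gv\|\le\|G\|_*\|v\|$ on a subspace of codimension less than $\ell$. We need two facts about this norm.

First, for a fixed smooth compactly supported $f$ and any real $a$,
\begin{equation}\label{factA}
\|[f(X-a),Y]\|_*\le C_f .
\end{equation}
To see this, consider the unitary $\Omega=I-2i(X-a+i)^{-1}$. We have
\[
[\Omega,Y]=2i(X-a+i)^{-1}[X,Y](X-a+i)^{-1}.
\]
The term with $\Theta$ has norm at most $2$. The term with $\Xi$ has rank at most $r$, and norm at most $2R+2$ because $\|[\Omega,Y]\|\le2R$. So $\|[\Omega,Y]\|_*\le6$. Now $f(X-a)=\sum_{j\in\mathbb Z}c_j\Omega^j$, where the $c_j$ are the Fourier coefficients of a fixed smooth function on the circle. Since $\sum|jc_j|<\infty$, (\ref{factA}) follows.

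Second, let $A$ and $Y_0$ be Hermitian, with $\|A\|\le1$ and $\|[A,Y_0]\|_*\le\Gamma$. For $0<\eta\le1$ there are commuting Hermitian $A',Y'$ with
\begin{equation}\label{factB}
\|A-A'\|_*\le\eta,\qquad\|A'\|\le\tfrac32,\qquad\|Y_0-Y'\|\le\Gamma',
\end{equation}
where $\Gamma'$ depends only on $\Gamma$ and $\eta$. Indeed, let $A_1=\E_w(A)$ be the average with respect to $Y_0$. By (\ref{avg}) we can fix $w$ so that $\|A-A_1\|_*\le\eta/2$, and then $\|[A_1,Y_0]\|\le Cw$. Apply (\ref{KS}) to the pair $(tA_1,Y_0)$ and divide the first matrix by $t$. The errors are $C(w/t)^{1/2}$ in $A_1$ and $C(wt)^{1/2}$ in $Y_0$. Choose $t$ so that the first is at most $\eta/2$.

We fix $\eta$ in Step 4. Until then, constants $C$ do not depend on $\eta$, while $\Gamma_1$ and $\Gamma_2$ may.

\emph{Step 2: cuts.} In what follows $a$ is an even integer with $|a|\le R+4$. Let $I_a$ be the spectral projection of $X$ for $[a-1,a+1)$. On its range, consider $A=X-a$ and $Y_a=I_aYI_a$. Then $[A,Y_a]=I_a[X,Y]I_a$. The term with $\Xi$ has rank at most $r$ and norm at most $2R+1$, so $\|[A,Y_a]\|_*\le4$.

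Take $A'$ from (\ref{factB}). Let $p_a$ be its spectral projection for $[0,\infty)$, and let $q_a=I_a-p_a$. Then
\begin{equation}\label{cut}
\|[p_a,Y_a]\|=\|[q_a,Y_a]\|\le\Gamma_1 .
\end{equation}
The projections $Q_a=p_a+q_{a+2}$ are mutually orthogonal and sum to $I$. The range of $Q_a$ lies in the spectral subspace of $X$ for $[a-1,a+3)$.

\emph{Step 3: projections that commute with a matrix near $Y$.} Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ near $0$ and supported in $(-\frac12,\frac12)$. Let $\phi(x)=1-\chi(x)^2-\chi(x-2)^2$ on $[0,2]$ and $\phi=0$ elsewhere; this function is smooth. With $\chi_a=\chi(X-a)$, define
\[
\tilde Q_a=\chi_ap_a\chi_a+\phi(X-a)+\chi_{a+2}q_{a+2}\chi_{a+2},\qquad0\le\tilde Q_a\le I .
\]
On the range of $I_a$ this equals $\chi(A)p_a\chi(A)+\phi(A)$. Replacing $A$ by $A'$ changes it by at most $C\eta$ in $\|\cdot\|_*$, by (\ref{lip}). The result is exactly $p_a$, because $\chi^2+\phi=1$ on $[0,\frac32]$ and $\phi=0$ on the negative axis. The same argument on the range of $I_{a+2}$ gives $q_{a+2}$, and $\tilde Q_a$ vanishes on the other strips. Therefore $\|\tilde Q_a-Q_a\|_*\le C\eta$.

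Since $\chi_a=\chi_aI_a$, we have $\chi_a[p_a,Y]\chi_a=\chi_a[p_a,Y_a]\chi_a$, and likewise for $q_{a+2}$. By (\ref{factA}) and (\ref{cut}), $\|[\tilde Q_a,Y]\|_*\le C+2\Gamma_1$. We apply (\ref{factB}) again, now to $(\tilde Q_a,Y)$ on $\C^n$, and obtain a commuting pair $(\tilde Q_a',Y_a')$. We round the eigenvalues of $Y_a'$ to integers.

Let $Q_a'$ be the spectral projection of $\tilde Q_a'$ for $[\frac12,\infty)$. The scalar inequality $|1_{x\ge1/2}-x|\le2|x^2-x|$ and the identity $Q_a^2=Q_a$ give
\[
\|Q_a'-\tilde Q_a'\|_*\le2\|(\tilde Q_a')^2-\tilde Q_a'\|_*\le C\|\tilde Q_a'-Q_a\|_* .
\]
Altogether, with an absolute constant $C_1$,
\begin{equation}\label{Qp}
\|Q_a'-Q_a\|_*\le C_1\eta,\qquad[Q_a',Y_a']=0,\qquad\|Y-Y_a'\|\le\Gamma_2 .
\end{equation}

\emph{Step 4: assembly.} Let $\HH$ be the external direct sum of the ranges of the $Q_a'$. On it define the commuting matrices $\hat X=\bigoplus_aa$ and $\hat Y=\bigoplus_aY_a'$. Define $W:\HH\to\C^n$ by
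\[
Wv=\sum_a\psi_av_a .
\]
By (iii), $\|W\|\le C$.

For each $a$, the bound $\|(Q_a'-Q_a)v\|\le C_1\eta\|v\|$ holds on a subspace of $\C^n$ of codimension less than $\ell$. Suppose each $v_a$ lies in the corresponding subspace, and put $z_a=Q_av_a$ and $z=\sum z_a$. Then $\|z_a-v_a\|\le C_1\eta\|v_a\|$. The $z_a$ are orthogonal, so $\|z\|\ge(1-C_1\eta)\|v\|$.

On $[-1,3]$ we have $|\psi-1|\le\frac15$, and each strip meets at most two of the $z_a$. Hence $\|\sum(\psi_a-1)z_a\|\le\frac{\sqrt2}5\|z\|$. Since $(\psi_a)$ is a bounded family,
\begin{equation}\label{below}
\|Wv\|\ge\Big[\big(1-\tfrac{\sqrt2}5\big)(1-C_1\eta)-CC_1\eta\Big]\|v\|\ge\tfrac12\|v\|
\end{equation}
for a small absolute $\eta$, which we now fix. From here on all constants are absolute.

There are at most $CR$ values of $a$, so (\ref{below}) holds on a subspace of $\HH$ of codimension at most $C\ell R\le CrR^2$. Also $C_1\eta<1$, so $Q_a'$ is injective on a subspace of the range of $Q_a$ of codimension less than $\ell$. Hence $\dim\HH\ge n-CrR^2$.

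\emph{Step 5: removal of the defect.} The pair $(\hat X,\hat Y)$ has at most $CR^2$ cells. In each cell with first coordinate $a$, keep only the vectors orthogonal to $U_a$. This leaves a subspace $\HH_1$, invariant under $\hat X$ and $\hat Y$, of codimension at most $CrR^2$. We have
\[
(XW-W\hat X)v=\sum_a\xi_av_a,\qquad(YW-W\hat Y)v=\sum_a[Y,\psi_a]v_a+\sum_a\psi_a(Y-Y_a')v_a .
\]
For $v\in\HH_1$ the terms with $\Xi$ in (\ref{window}) vanish. By (iii) and (\ref{Qp}),
\begin{equation}\label{inter}
\|(XW-W\hat X)v\|+\|(YW-W\hat Y)v\|\le C\|v\|,\qquad v\in\HH_1 .
\end{equation}

\emph{Step 6: orthonormalization.} Restrict $W$ to $\HH_1$ and let $G=W^*W$. By (\ref{inter}), its commutators with $\hat X$ and $\hat Y$ have norm at most $C$. By (\ref{below}), $G\ge\frac14(I-\Pi)$ for a projection $\Pi$ of rank at most $CrR^2$. Then (\ref{avg}) and (\ref{band}) give
\[
G\ge\E_w(G)-C/w\ge\tfrac14-C/w-\tfrac14(2w+1)^2\diag\Pi .
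\]
Fix $w$ with $C/w\le\frac1{16}$. Let $\HH_2$ be spanned by the eigenvectors of $\diag\Pi$ with eigenvalue at most $\frac14(2w+1)^{-2}$. This subspace is invariant under $\hat X$ and $\hat Y$. Its codimension in $\HH_1$ is at most $4(2w+1)^2\tr\Pi\le CrR^2$.

The restriction $W_2$ of $W$ to $\HH_2$ satisfies $\frac18\le W_2^*W_2\le C$. So $V=W_2(W_2^*W_2)^{-1/2}$ is an isometry. By (\ref{inter}) and (\ref{lip}),
\[
\|XV-V\hat X\|+\|YV-V\hat Y\|\le C .
\]
The range of $V$ has codimension at most $CrR^2$. Choose a basis of $\HH_2$ in which $\hat X$ and $\hat Y$ are diagonal. Let the columns of $V'$ be an orthonormal basis of the orthogonal complement of the range of $V$, and put $P=[V',V]$. Multiplying by $\eps$ gives (\ref{sbd}), with $B_k=V'^*L_kV'$, $\Lambda_1=\eps\hat X$ and $\Lambda_2=\eps\hat Y$. This completes the derivation of Result 2.

\subsection{The extent of the attainable reduction}

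\noindent\textbf{Result 3.} \emph{(a) If a pair $L_1,L_2$ of norm at most $1$ has a decomposition (\ref{sbd}) with $\|E_k\|\le\eps\le1$, then the dimension of the $B_k$ is at least $r(6\eps)$.}

\emph{(b) For every $M\ge2$ there are $c,C>0$ with the following property. For all $p\ge1$ and $0<\eps\le c$ there are arbitrarily large undirected $M$-layer hypernetworks with $\|L_k\|\le1$ and $r(0)\le Cp$, such that every decomposition}
\[
P^*L_kP=\oplus_jB_j^{(k)}+E_k,\qquad P\text{ unitary},\quad\|E_k\|\le\eps,
\]
\emph{has a block of dimension at least $cp\eps^{-M}$.}

\medskip
By (a) and Result 2, a family of undirected two-layer hypernetworks has decompositions (\ref{sbd}) with a block of bounded dimension at every tolerance if and only if $r(\delta)$ is bounded on the family for every $\delta>0$. By (b), the order $r/\eps^2$ in Result 2 is optimal, even if any block structure is allowed.

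For (a), let $L_k'=L_k-PE_kP^*$. The rank of $[L_1',L_2']$ is at most the dimension of the $B_k$. This commutator differs from $[L_1,L_2]$ by at most $2\eps+4\eps$ in norm, and the claim follows.

For (b) we use quantum expanders; matrices far from all reducible ones are studied in \cite{HS}. There are absolute constants $q$ and $C$ such that, for each $p$, some real orthogonal $p\times p$ matrices $O_1,\dots,O_q$ satisfy
\begin{equation}\label{exp}
\|Z-\tau(Z)I\|_2\le C\max_j\|[Z,O_j]\|_2\qquad\text{for all complex }Z .
\end{equation}
Here $\tau=p^{-1}\tr$ and $\|Z\|_2^2=\tau(Z^*Z)$. Indeed, the symmetric groups have generating sets of bounded size with a uniform spectral gap \cite{Kassabov}. Following \cite{Harrow}, one takes their images in the standard irreducible representation of $S_{p+1}$ and applies the gap to conjugation on traceless matrices.

Take any integer $\nu\ge1/\eps$ and the grid $\mathcal G=\{1/\nu,2/\nu,\dots,1\}^M$. On $\mathbb R^{\mathcal G}$, let $D_k$ be multiplication by the $k$th coordinate and let $e$ be the constant unit vector. Our space consists of $q+2$ copies of $\mathbb R^p$, called levels $0,\dots,q+1$, and a bulk $\mathbb R^{\mathcal G}\otimes\mathbb R^p$. Each $L_k$ acts on the bulk as $D_k\otimes I$. The remaining nonzero blocks, together with their transposes, are as follows.
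\begin{itemize}
\item $L_1$ equals $(j+2)I$ on level $j$.
\item $L_2$ joins level $0$ to each other level by $I$, and to the bulk by $e\otimes I$.
\item $L_2$ joins levels $j$ and $j+1$ by $O_j$, for $1\le j\le q$.
\end{itemize}
These symmetric matrices differ from commuting ones by rank $O(p)$, so $r(0)\le Cp$. Their norms are bounded by a constant, and normalizing them only changes $c$. They are the transverse parts of the zero-row-sum matrices $OL_kO^T$. Adding multiples of the complete graph makes all weights positive, and only shifts the $L_k$ by multiples of $I$.

Let $Q$ be the projection onto any union of blocks of the decomposition. Then $\|[Q,L_k]\|=O(\eps)$. The spectra of $L_1$ on the levels and on the bulk lie in intervals at distance at least $1$ from each other. So the blocks of $Q$ between different summands have norm $O(\eps)$.

Let $Z_j$ be the diagonal block of $Q$ on level $j$, and $Z$ its block on the bulk. Reading $Q^2=Q$ and $[Q,L_k]=O(\eps)$ block by block, we find that the following matrices have norm $O(\eps)$:
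\[
Z_0^2-Z_0,\quad Z_j-Z_0,\quad Z_jO_j-O_jZ_{j+1},\quad[Z,D_k\otimes I],\quad Z(e\otimes I)-(e\otimes I)Z_0 .
\]
By (\ref{exp}), $\|Z_0-\tau(Z_0)I\|_2=O(\eps)$. Hence $\tau(Z_0)$ is within $O(\eps)$ of $0$ or of $1$. This number is additive over blocks, and it rises from $0$ to $1$ as blocks are added to $Q$ one at a time. For small $\eps$, some single block therefore has $\tau(Z_0)\ge\frac12$. Let $Q$ be the projection onto that block.

For a small constant $c'$, the vectors $e_s=\exp(2\pi i\sum_ks_kD_k)\,e$ with $s\in\{0,\dots,\lfloor c'/\eps\rfloor\}^M$ are orthonormal. By Duhamel's formula,
\[
\|Z(e_s\otimes I)-(e_s\otimes I)Z_0\|\le C(\eps+c')\le\tfrac14 .
\]
Since $Q\ge0$,
\[
\operatorname{rank}Q\ge\tr Z\ge\sum_s\tr\big[(e_s\otimes I)^*Z(e_s\otimes I)\big]\ge\tfrac p4\,(c'/\eps)^M ,
\]
which proves (b).

\section{Examples}

The examples in this section are analytic. In all of them we can estimate commutators on $\mathbb R^N$, since passing to the transverse subspace adds only terms of rank at most $2$.

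As a first example, let layer $1$ be any undirected graph and let layer $2$ consist of $n_0$ undirected links. The commutator has rank at most $2n_0$. Result 2 gives one block of dimension $O(n_0/\eps^2)$, and all the other blocks have dimension $1$. This extends the two-clique family of \cite{IS} to an arbitrary first layer.

The exact methods can give no reduction at all in this family. Let layer $1$ be a path and let layer $2$ be its first link, so that $L^{(2)}=-bb^T$ with $b=[1,-1,0,\dots,0]^T$. The path has simple eigenvalues, and its transverse eigenvectors have entries $\cos[\pi j(i-\frac12)/N]$ for $j=1,\dots,N-1$. Their inner products with $b$ are
\[
2\sin(\pi j/N)\sin(\pi j/2N)\neq0 .
\]
An invariant subspace of $L_1$ is spanned by some of these eigenvectors. If it is nonzero and also invariant under $L_2$, it contains $b$ and hence all of them. So the finest exact block-diagonal or block-triangular form has a single transverse block, of dimension $N-1$. Our block has dimension $O(\eps^{-2})$ for every $N$.

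As a second example, place the nodes on a ring. In layer $k$, let node $i$ receive a link from node $i+j$, for $0<|j|\le j_0$, with weight $w_j^{(k)}(i/N)$. The functions $w_j^{(k)}$ are fixed, periodic and Lipschitz. The commutators of the Laplacians and their transposes are band matrices with entries $O(1/N)$, so they have norm $O(1/N)$. Now add, remove or reweight $n_0$ links in any way that keeps the normalization. Each change has rank $1$, so $r(\eps^2)=O(n_0+1)$ once $N\eps^2$ is large enough. Result 1 gives a core of dimension $O((n_0+1)\eps^{-d})$. The commutators can now have norm of order $1$, in which case (\ref{KS}) gives no information. A uniform all-to-all component in any layer leaves the commutators unchanged.

\subsection{Dense hypernetworks}

Consider any number of weighted, possibly directed layers, with $L^{(k)}=A^{(k)}-\Delta^{(k)}$ and $\Delta^{(k)}$ diagonal. Suppose the entries of $A^{(k)}$ are at most $1/z$ in absolute value, and that the absolute row and column sums are at most $\frac12$. For unweighted layers, one can take $z$ to be twice the largest degree.

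Then $\|L^{(k)}\|\le1$, and the squared Frobenius norm of $A^{(k)}$ is at most $N/(2z)$. The diagonal parts commute with each other, so every commutator has squared Frobenius norm at most $CN/z$. Therefore
\begin{equation}
r(\eps^2)\le C(1+N/z)\,\eps^{-4},\qquad\dim K\le C(1+N/z)\,\eps^{-4-d}.
\end{equation}
When the largest degree of each layer is proportional to $N$, the core has a dimension independent of $N$. This holds for every such hypernetwork, however heterogeneous. In particular it covers random layers with fixed connection probability, for which the exact SBD was found to fail \cite{Panahi}. We do not claim that the power of $\eps$ is optimal in this example.

\section{Conclusions}

We have bounded the dimension of the synchronization stability problem of a hypernetwork by the numerical rank of the commutators of its layers. The bound holds for directed and undirected layers, for arbitrary node dynamics and delays, and at every network size. For two undirected layers it is realized by an error-controlled SBD whose largest block has the optimal order $r/\eps^2$. The construction can be applied inside each block of an exact unitary SBD, so it never requires larger subsystems than that method.

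Some limits remain. The reduction is accurate up to a tolerance, which must be small compared with the margin. The constants are large, so the results describe scaling, and we report no numerical tests. When $r(\eps^2)$ is proportional to $N$, as we expect for sparse random layers, the bounds give no gain. Result 2 cannot be extended to three general Hermitian matrices, since it then fails already for $r=0$ \cite{Davidson}. Finally, Result 3(b) bounds unitary block decompositions, and we have not shown that the order $r\eps^{-d}$ is optimal among cores with leakage.

\end{document}
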